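\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof That Temporal Cliques Admit Linear Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal clique is a complete graph with time labels on its edges, and a
\emph{spanner} is a set of edges in which every vertex can reach every other
along a path with non-decreasing labels. Balig\'acs recently proved that every
temporal clique on $n$ vertices has a spanner with at most $7n$ edges. We give a
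shorter proof, which uses no external result and yields $6n$. It is a single
induction that treats cliques and bi-cliques together and gives a
polynomial-time algorithm. A short additional argument lowers the bound to $5n$.
\end{abstract}

\section{Introduction}

In a \emph{temporal graph}, each edge is available at a non-empty set of times,
its \emph{labels}. A path is \emph{temporal} if one can pick a label on each of
its edges so that the labels never decrease along the path. A \emph{spanner} is
a set of edges containing a temporal path from every vertex to every other
vertex. If the edges are scheduled calls between agents, a spanner is a
selection of calls after which everybody knows everything.

Spanners are the temporal counterpart of spanning trees, but they need not be
sparse. Kempe, Kleinberg, and Kumar~\cite{KKK00} found temporal graphs whose
smallest spanner has $\Omega(n\log n)$ edges, and Axiotis and
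Fotakis~\cite{AF16} raised this to $\Omega(n^2)$. The picture changes for
\emph{temporal cliques}, where the underlying graph is complete. Casteigts,
Peters, and Schoeters~\cite{CPS21} showed that $O(n\log n)$ edges suffice there,
and asked whether $O(n)$ edges do. Their proof was simplified by Angrick et
al.~\cite{ABF24} and by Carnevale, Casteigts, and Corsini~\cite{CCC25}, and
their question was answered by Balig\'acs~\cite{Bal26}. She obtained a spanner
of size $14n$ by passing to a bipartite graph on $2n$ vertices, and one of size
$7n$ by combining her construction with a structure theorem from~\cite{CCC25}.

\paragraph{Our results.}
We give a simpler proof of her theorem, with a smaller constant.

\begin{theorem}\label{thm:clique}
Every temporal clique on $n$ vertices has a spanner with at most $6n$ edges,
and one can be found in polynomial time.
\end{theorem}

The same induction handles \emph{temporal bi-cliques}, that is, complete
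bipartite temporal graphs with a side $S$ of \emph{sources} and a side $T$ of
\emph{targets}. Here a spanner only has to contain a temporal path from each
source to each target. The bound in~\cite{Bal26} is
$10\min(|S|,|T|)+2(|S|+|T|)$.

\begin{theorem}\label{thm:biclique}
Every temporal bi-clique has a spanner with at most
$4\min(|S|,|T|)+2(|S|+|T|)$ edges, and one can be found in polynomial time.
\end{theorem}

Both theorems are proved in full in Sections~\ref{sec:prelim}
and~\ref{sec:stars}. In the optional Section~\ref{sec:five}, we improve $6n$
to~$5n$.

\paragraph{Additional related work.}
With distinct labels, every spanner has at least $2n-4$ edges, by a classical
result on gossiping~\cite{Bum81}. Spanners in which the paths must also be short
were studied by Bil\`o et al.~\cite{BDG22}. Balig\'acs et al.~\cite{BBB26}
showed that $n^{1+o(1)}$ edges suffice for paths with at most three edges. Their
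construction is built on three-edge paths through two stars, and such paths
also appear in our Lemma~\ref{lem:stars}.

\paragraph{Outline and overview of techniques.}
The overall plan is that of~\cite{Bal26}. We remove vertices at constant cost
for as long as we can, a technique called \emph{dismountability} that goes back
to~\cite{CPS21}. When this stops, we spend linearly many edges to halve the
instance. The central dichotomy is also due to~\cite{Bal26}: cut a star into an
early and a late part; then either three-edge paths lead across the cut, or the
absence of such a path makes a second star useful. Three changes shorten the
argument.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item We let the sets of sources and targets overlap. Dismounting then makes
them disjoint by itself (Lemma~\ref{lem:dismount}). This replaces both the
reduction from cliques to bi-cliques and the structure theorem
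of~\cite{CCC25}.
\item We replace the extended stars of~\cite{Bal26}, and the lemmas analysing
them, by a greedy rule that deletes one vertex per edge
(Lemma~\ref{lem:stars}).
\item We cut the star at the time when the slowest source reaches its center,
rather than in the middle. Both sides of the dichotomy then apply at once
(Lemma~\ref{lem:cut}), and the remaining instance has exactly half as many
vertices.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Fix a temporal clique on a vertex set $V$. We keep one label $\lambda(e)$ on
each edge $e$ and break ties so that all labels are distinct. A path that is
temporal after these changes was temporal before, so nothing is lost. We compare
edges by their labels, calling them \emph{earlier} or \emph{later}, and write
$uv$ for the edge $\{u,v\}$.

A \emph{temporal walk} is a walk along which the labels do not decrease. It may
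repeat vertices and edges, and it may have no edge at all. Deleting closed
subwalks turns it into a temporal path with the same ends. A set $F$ of edges
\emph{covers} $(X,Y)$, where $X,Y\subseteq V$, if it contains a temporal walk
from every $x\in X$ to every $y\in Y$. We omit the braces around single
vertices.

\subsection{Cliques and bi-cliques together}

\begin{definition}
Let $S,T\subseteq V$ be sets of \emph{sources} and \emph{targets}, not
necessarily disjoint. Put
\[
E(S,T):=\{st : s\in S,\ t\in T,\ s\neq t\},
\]
and let $\nu(S,T)$ be the size of a largest matching in $E(S,T)$. An
\emph{$(S,T)$-spanner} is a subset of $E(S,T)$ that covers $(S,T)$.
\end{definition}

We prove the following statement.

\begin{theorem}\label{thm:general}
For all $S,T\subseteq V$, an $(S,T)$-spanner with at most
$2(|S|+|T|)+4\nu(S,T)$ edges exists and can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:clique} is the case $S=T=V$, because $\nu(V,V)\le n/2$.
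Theorem~\ref{thm:biclique} is the case of disjoint $S$ and $T$, where
$\nu(S,T)=\min(|S|,|T|)$. The edges missing from the bi-clique can be given
arbitrary labels, as they lie outside $E(S,T)$.

Replacing $\lambda$ by $-\lambda$ reverses all temporal walks and turns
$(S,T)$-spanners into $(T,S)$-spanners. We may therefore assume $|S|\le|T|$
whenever we wish.

\subsection{Dismountability}

The first lemma extends the dismounting rules of~\cite{CPS21,ABF24,CCC25} to
overlapping sets.

\begin{lemma}\label{lem:dismount}
If $2\le|S|\le|T|$, then one of the following holds.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item For some $t'\in T$, adding at most two edges turns any
$(S,T\setminus\{t'\})$-spanner into an $(S,T)$-spanner.
\item $S$ and $T$ are disjoint, and there is a bijection $\mu\colon S\to T$
such that, for every $s\in S$, the latest edge of $E(S,T)$ at $s$ is $s\mu(s)$.
\end{enumerate}
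\end{lemma}

\begin{proof}
For $t\in T$, let $tx_t$ be the latest edge of $E(S,T)$ at $t$; it exists since
$|S|\ge2$. Every temporal walk in $E(S,T)$ that ends at $t$ can be continued
along $tx_t$.

If $x_t\in T$, then (i) holds with $t':=x_t$: every source reaches $t$ and
continues along $tx_t$. If $x_t\notin T$ and $E(S,T)$ has an edge $x_tt'$ later
than $tx_t$, then $t'\in T\setminus\{t\}$, and (i) holds because every source
reaches $t$ and continues along $(t,x_t,t')$.

Suppose that neither case occurs for any $t\in T$. Then $x_t\in S\setminus T$,
and $tx_t$ is also the latest edge of $E(S,T)$ at $x_t$. Hence $t\mapsto x_t$ is
an injection from $T$ into $S\setminus T$. As $|S|\le|T|$, it follows that
$S\setminus T=S$ and that this map is a bijection. Its inverse $\mu$
satisfies~(ii).
\end{proof}

\section{Two stars and a cut}\label{sec:stars}

In the next two lemmas, $S$ and $T$ are disjoint. We first show that if a source
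$y$ cannot reach a target $z$ through a sub-bi-clique in three steps, then the
stars at $y$ and $z$ make this sub-bi-clique cheap to cover.

\begin{lemma}\label{lem:stars}
Let $y\in S$, $z\in T$, $A\subseteq S$, and $C\subseteq T$. Suppose that the
walk $(y,t,s,z)$ is not temporal for any $s\in A$ and $t\in C$. Then there is a
set $D\subseteq E(A,C)$ of at most $|A|+|C|$ edges such that
$D\cup E(A,z)\cup E(y,C)$ covers $(A,C)$.
\end{lemma}

\begin{proof}
We use induction on $|A|+|C|$. If $A$ or $C$ is empty, take $D=\emptyset$.
Otherwise, choose $s\in A$ with $sz$ as late as possible and $t\in C$ with $yt$
as early as possible, and put $st$ into $D$. Since $(y,t,s,z)$ is not temporal,
one of two cases occurs.
\begin{itemize}[itemsep=2pt]
\item If $\lambda(st)<\lambda(yt)$, then $(s,t,y,t')$ is temporal for every
$t'\in C$. So $(s,C)$ is covered, and we delete $s$ from $A$.
\item If $\lambda(sz)<\lambda(st)$, then $(s',z,s,t)$ is temporal for every
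$s'\in A$. So $(A,t)$ is covered, and we delete $t$ from $C$.
\end{itemize}
We have spent one edge and deleted one vertex, and induction covers the
remaining pairs.
\end{proof}

We now take $y$ to be the source that is slowest to reach $z$, and cut the star
at $z$ at the moment when $y$ arrives (see Figure~\ref{fig:cut}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[gray!20] (0,0) rectangle (3.2,1.2);
\draw (0,0) rectangle (6.4,2.4);
\draw (3.2,0) -- (3.2,2.4);
\draw (0,1.2) -- (3.2,1.2);
\node[left] at (0,1.8) {$A$};
\node[left] at (0,0.6) {$B$};
\node[above] at (1.6,2.4) {$C=\mu(A)$};
\node[above] at (4.8,2.4) {$\mu(B)$};
\node at (1.6,1.8) {stars at $y$ and $z$};
\node at (1.6,0.6) {induction};
\node[align=center] at (4.8,1.2) {through $z$\\ at time $\tau$};
\end{tikzpicture}
\caption{How the pairs in $S\times T$ are covered. Rows are sources and columns
are targets.}
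\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:cut}
Suppose that Lemma~\ref{lem:dismount}\,(ii) holds, and let $m:=|S|=|T|$. Then
there are $B\subseteq S$ and $C\subseteq T$ with $|B|+|C|=m$, and a set of at
most $4m$ edges of $E(S,T)$ that covers both $(S,T\setminus C)$ and
$(S\setminus B,C)$.
\end{lemma}

\begin{proof}
Fix any $z\in T$. For each $s\in S$, consider the temporal walks from $s$ to $z$
in $E(S,T)$ with at most three edges; the edge $sz$ is one of them. Let $W_s$ be
one whose last edge is earliest, and let $a(s)$ be the label of that last edge.
Choose $y\in S$ maximizing $a(y)$, and put
\[
\tau:=a(y),\qquad A:=\{s\in S:\lambda(sz)<\tau\},\qquad
B:=S\setminus A,\qquad C:=\mu(A).
\]
Then $|B|+|C|=m$ and $T\setminus C=\mu(B)$.

\emph{Covering $(S,\mu(B))$.} Take the star $E(S,z)$ and, for each $s\in B$, the
walk $W_s$ and the edge $s\mu(s)$. The last edge of $W_s$ belongs to the star,
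so these are at most $m+3|B|$ edges. Every source reaches $z$ by time $\tau$:
those in $A$ directly, and those in $B$ along their walks. From there it can
continue along $(z,s,\mu(s))$ for any $s\in B$, because
$\tau\le\lambda(zs)\le\lambda(s\mu(s))$.

\emph{Covering $(A,C)$.} No walk $(y,t,s,z)$ with $s\in A$ and $t\in C$ is
temporal, since it would give $a(y)\le\lambda(sz)<\tau$. So
Lemma~\ref{lem:stars} applies. We already have $E(A,z)$, and adding $D$ and
$E(y,C)$ costs at most $|A|+2|C|=3|A|$ edges.

Altogether we have used at most $m+3|B|+3|A|=4m$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $|S|+|T|$ and assume $|S|\le|T|$. If $|S|\le1$, then
$E(S,T)$ itself is an $(S,T)$-spanner with at most $|T|$ edges. Otherwise we
apply Lemma~\ref{lem:dismount}.

In case~(i), we apply induction to $(S,T\setminus\{t'\})$ and add at most two
edges. Deleting $t'$ from $T$ lowers $2(|S|+|T|)$ by two and does not increase
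$\nu$, so the bound holds.

In case~(ii), we have $|S|=|T|=\nu(S,T)=m$, so we may use $8m$ edges.
Lemma~\ref{lem:cut} uses at most $4m$ and leaves only $(B,C)$ to be covered.
Since $|B|+|C|=m$ and $\nu(B,C)\le m/2$, induction gives a $(B,C)$-spanner with
at most $2m+2m=4m$ edges.

Each step only compares labels along walks with at most three edges, and it
makes one recursive call, in which $|S|+|T|$ is smaller. The construction
therefore runs in polynomial time.
\end{proof}

This completes the proofs of Theorems~\ref{thm:clique} and~\ref{thm:biclique}.

\section{A further improvement for cliques}\label{sec:five}

Starting from $S=T=V$, the induction pays up to two edges for each dismounted
source or target. The \emph{fireworks} technique of Casteigts, Peters, and
Schoeters~\cite{CPS21} removes at least half of the sources at one edge each. We
include a proof of the form that we need.

\begin{lemma}\label{lem:fireworks}
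Let $n=|V|\ge2$. There are a set $S\subseteq V$ with $|S|\le n/2$ and a set $F$
of $n-|S|$ edges with the following property: every vertex has a temporal walk
in $F$ to some $s\in S$ that can be continued by any temporal walk starting
at~$s$.
\end{lemma}

\begin{proof}
Mark the earliest edge at every vertex, and then let every vertex select the
latest marked edge incident to it. Let $F$ be the set of selected edges. The
edges selected by both of their ends form a matching $M$, and $|F|=n-|M|$. From
each edge of $M$, put into $S$ one end at which this edge is the earliest. Then
$|S|=|M|\le n/2$.

Start at any vertex and keep following the edge selected by the current vertex.
After traversing a selected edge outside $M$, the next edge is strictly later.
So the walk is temporal and eventually traverses some $e\in M$. Stop it at the
end $s$ of $e$ that lies in $S$. No edge used so far is later than $e$, and no
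edge at $s$ is earlier than $e$.
\end{proof}

\begin{theorem}\label{thm:five}
Every temporal clique on $n$ vertices has a spanner with at most $5n$ edges,
and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Assume $n\ge2$ and take $S$ and $F$ from Lemma~\ref{lem:fireworks}. The same
lemma for $-\lambda$ gives a set $T$ with $|T|\le n/2$ and a set $F'$ of $n-|T|$
edges such that every vertex is reached in $F'$ from some $t\in T$, by a walk
that can be appended to any temporal walk ending at $t$. Hence $F$, $F'$, and an
$(S,T)$-spanner together cover $(V,V)$. By Theorem~\ref{thm:general} and
$\nu(S,T)\le n/2$, this takes at most
\[
(n-|S|)+(n-|T|)+2(|S|+|T|)+2n=4n+|S|+|T|\le5n
\]
edges, all of which are found in polynomial time.
\end{proof}

\section{Concluding remarks}

The largest number of edges that a spanner of a temporal clique may need now
lies between $2n-4$ and $5n$. Our argument does not close this gap, and the
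following question from~\cite{CPS21} remains open.

\begin{question}
Do $2n-3$ edges always suffice?
\end{question}

The walks built in Lemma~\ref{lem:cut} have at most five edges, but each use of
Lemma~\ref{lem:dismount} can lengthen a walk by two. As in~\cite{Bal26}, we
therefore obtain no constant bound on the length of the paths. The next question,
raised there, is also left open; see~\cite{BBB26} for an almost linear bound.

\begin{question}
Do $O(n)$ edges suffice if every ordered pair of vertices must be joined by a
temporal path of bounded length?
\end{question}

\end{document}
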